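\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title{Movable Lines and Double Extensions of Type (14641)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, computer-free proof of the theorem of Zhang and
Zhang on double extensions of type (14641). In every characteristic,
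a trimmed double extension is a finite free module over an iterated
Ore extension. This yields the noetherian, Auslander and
Cohen-Macaulay properties without the list of 26 families. We then
derive that list when the characteristic is not two, and show that
it is incomplete in characteristic two.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Double Ore extensions, introduced by J.~J.~Zhang and J.~Zhang
\cite{ZZ1}, supply many of the known Artin-Schelter regular algebras
of dimension four. The purpose of this paper is to give a simpler
proof of the main theorem about them, \cite[Theorem 0.1]{ZZ2}. The
base field $k$ is algebraically closed.

\begin{theorem}\label{main}
Let $B$ be a connected graded algebra generated by $B_1$, with
$\dim B_1=4$. Assume that $B=A_P[y_1,y_2;\sigma,\delta,\tau]$ is a
double extension of an Artin-Schelter regular algebra $A$ of
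dimension two.
\begin{enumerate}
\item[(a)] $B$ is a domain, and it is strongly noetherian, Auslander
regular and Cohen-Macaulay.
\item[(b)] $B$ is Koszul and regular of type $(14641)$.
\item[(c)] Let $\chr k\neq2$. Either $B$ is an Ore extension of a
regular algebra of dimension three, or the trimmed extension
$A_P[y_1,y_2;\sigma]$ is isomorphic to a member of one of the 26
families $\mathbb A,\dots,\mathbb Z$ of \cite[Section 4]{ZZ2}.
\end{enumerate}
\end{theorem}

The statement in \cite{ZZ2} does not mention the characteristic, but
the restriction in (c) cannot be removed.

\begin{proposition}\label{chartwo}
The conclusion of Theorem \ref{main}\textup{(c)} is false when
$\chr k=2$.
\end{proposition}

The proof in \cite{ZZ2} solves 24 quadratic equations in 16 unknowns
with Maple, in sixteen subcases, and most of that computation is not
printed. Part (a) is then checked family by family. We know of no
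other proof. Later studies such as \cite{HHR,RR,Ru} start from the
list. The computer classification of Ingalls \cite{In} is in
characteristic zero and leaves out some Nakayama automorphisms,
including the scalar ones.

Our proof looks at the lines $kx\subset A_1$ with $Wx=x'W$ for some
$x'\in A_1$, where $W=ky_1+ky_2$. We call them \emph{movable}. If
such a line exists, the trimmed relations are triangular or monomial
in the $x$'s. If neither $A_1$ nor $W$ has one, a dimension count
gives two coprime forms on which $\sigma$ is scalar. In both cases
we obtain the following result, which implies (a) and whose proof
makes no use of the list.

\begin{theorem}\label{finite}
In the setting of Theorem \ref{main}, and in any characteristic,
$A_P[y_1,y_2;\sigma]$ is free of finite rank on both sides over a
graded subalgebra that is obtained from $k$ by four Ore extensions.
\end{theorem}

The same dichotomy reduces (c) to short calculations with
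$2\times2$ matrices, all of which are given below.

Several ingredients are borrowed. The matrix $M$, the trimming
filtration, the exchange of the $x$'s with the $y$'s, and the passage
to a subalgebra come from \cite{ZZ1,ZZ2}. Lemma \ref{ore} is
essentially \cite[Proposition 3.5]{ZZ2}; see also \cite{CLM}. Lemma
\ref{transfer} is an elementary case of \cite[Proposition 3.9]{YZ}.
The equations (R1) below are Manin's \cite{Ma}. For the families
$\mathbb C$, $\mathbb I$ and $\mathbb R$, the forms in Proposition
\ref{pencil} were found by direct calculation in \cite{ZZ1,ZZ2}. Our
dimension count was suggested by viewing $AW$ as a sheaf bimodule on
$\mathbb P^1\times\mathbb P^1$, as in \cite{VdB}. No result of
\cite{ZZ2} is assumed.

The paper is arranged as follows. Sections \ref{sec1} and \ref{sec2}
contain definitions and the basic equations. Theorem \ref{finite} is
proved in Section \ref{sec3}. Section \ref{sec4} derives the list and
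is needed only for part (c). Theorem \ref{main} and Proposition
\ref{chartwo} are proved in Section \ref{sec5}.

\section{Definitions}\label{sec1}

All algebras are connected graded. Isomorphisms and Ore extensions
respect the grading, and the endomorphism in an Ore extension is
bijective. \emph{Regular} means Artin-Schelter regular. A regular
algebra has \emph{type $(14641)$} if the minimal resolution of $k$ is
linear with ranks $1,4,6,4,1$.

An algebra $R$ is \emph{strongly noetherian} if $R\otimes K$ is
noetherian for every commutative noetherian $k$-algebra $K$, graded
or not. For a finitely generated left or right module $N$ over a
noetherian $R$, let $j(N)=\inf\{i:\Ext^i_R(N,R)\ne0\}$. Then $R$ is
\emph{Auslander regular} if it has finite global dimension and
$j(L)\ge i$ for all submodules $L$ of all $\Ext^i_R(N,R)$. It is
\emph{Cohen-Macaulay} if $j(N)+\GKdim N=\GKdim R$ for all $N\neq0$.

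A \emph{plane} is an algebra $k\langle V\rangle/(r)$ with $\dim V=2$
and $r\in V\otimes V$ of rank two. Regular algebras of dimension two
have two generators, and those generated in degree one are the planes
\cite{Zh2}. For each line $\ell\subset V$ there is a unique line
$\ell^+$ with
$$r\in\ell\otimes V+V\otimes\ell^+ .$$
The map $\ell\mapsto\ell^+$ is a projective transformation, so it has
a fixed line. Given a fixed line, there is a \emph{standard basis}
$x_1,x_2$, with $x_1$ on that line, in which $r$ is a multiple of
$$x_2x_1-qx_1x_2\quad\text{(quantum plane)}\qquad\text{or}\qquad
x_2x_1-x_1x_2-x_1^2\quad\text{(Jordan plane)}.$$
The plane $k\langle u,v\rangle/(u^2-v^2)$ is the quantum plane with
$q=-1$ if $\chr k\ne2$, and the Jordan plane if $\chr k=2$.

\begin{definition}[\cite{ZZ1}]
An algebra $B\supset A$ is a \emph{double extension} of $A$ if it has
homogeneous elements $y_1,y_2$ of positive degree such that
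\begin{enumerate}
\item[(i)] $y_2y_1=p_{12}y_1y_2+p_{11}y_1^2+\tau_1y_1+\tau_2y_2+\tau_0$,
where $p_{12}\in k^\times$, $p_{11}\in k$, $\tau_i\in A$;
\item[(ii)] $y_1A+y_2A+A=Ay_1+Ay_2+A$;
\item[(iii)] the $y_1^iy_2^j$ form a left $A$-basis of $B$, and the
$y_2^iy_1^j$ a right $A$-basis.
\end{enumerate}
With $Y=(y_1,y_2)^t$ write $Yf=\sigma(f)Y+\delta(f)$ for $f\in A$.
Then $\sigma:A\to M_2(A)$ is an algebra homomorphism. The
\emph{trimmed} extension $T=A_P[y_1,y_2;\sigma]$ is defined by the
same relations with $\delta$ and the $\tau_i$ replaced by zero.
\end{definition}

Let $B$ be as in Theorem \ref{main}. Since $\dim B_1=4$, condition
(iii) forces $A$ to be a plane and $\deg y_i=1$. Put $V=A_1$ and
$W=ky_1+ky_2$.

\begin{lemma}\label{trim}
\begin{enumerate}
\item[(a)] $B$ is Koszul with Hilbert series $(1-t)^{-4}$.
\item[(b)] Filter $B$ by giving $V$ weight $1$ and $W$ weight $2$.
Then $\gr B=T$.
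\item[(c)] In $T$, the spaces $V$ and $W$ generate planes
$A=k\langle V\rangle/(r)$ and $C=k\langle W\rangle/(s)$. Moreover
$WV=VW$, and the multiplication maps $A\otimes C\to T$ and
$C\otimes A\to T$ are bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $x_1,x_2$ standard and order $x_1<x_2<y_1<y_2$. The ordered
monomials form a basis of $B$, and the six relations rewrite
$x_2x_1$, $y_ix_j$ and $y_2y_1$ in terms of lexicographically smaller
words. So $B$ is a quadratic algebra with a PBW basis, and such
algebras are Koszul \cite{Pr}. Rewriting never raises the weight, so
the ordered monomials are also a basis of $\gr B$. They span $T$,
which maps onto $\gr B$. This gives (b) and $T=A\otimes C$. Condition
(ii) gives $WV=VW$ in $T$. Hence $C\otimes A\to T$ is onto, and it is
bijective by dimension.
\end{proof}

We call any algebra as in (c) a \emph{trimmed algebra}. It is a
double extension of $A$, and the notion is symmetric in $A$ and $C$.

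We quote the following general results.

\begin{lemma}\label{facts}
\begin{enumerate}
\item[(a)] \cite[Theorem 0.2]{ZZ1} A double extension of a regular
algebra of dimension $n$ is regular of dimension $n+2$.
\item[(b)] \cite[Lemma]{LS}, \cite[Theorem 6.3]{Le} An algebra
obtained from $k$ by $n$ Ore extensions is regular, Auslander regular
and Cohen-Macaulay, of global and Gelfand-Kirillov dimension $n$.
\item[(c)] \cite[Sections 3 and 5]{Le} A noetherian algebra of finite
global dimension is Auslander regular and Cohen-Macaulay if both
conditions hold for graded modules and graded submodules.
\item[(d)] \cite[Proposition 4.10]{ASZ}, \cite[Theorem 4.1]{Bj},
\cite[Lemma 4.4]{SZ} Let $R$ have an exhaustive algebra filtration
$k=F_0\subset F_1\subset\cdots$ by finite dimensional subspaces. If
$\gr R$ is strongly noetherian, Auslander regular and Cohen-Macaulay,
then so is $R$.
\item[(e)] \cite[Theorem 4.8]{Le} A connected graded Auslander
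regular algebra is a domain.
\end{enumerate}
\end{lemma}

\section{The block equations}\label{sec2}

Let $T$ be a trimmed algebra, with any bases $x_1,x_2$ of $V$ and
$y_1,y_2$ of $W$. The four mixing relations $Yx_i=\sigma(x_i)Y$ are
recorded by
$$\sigma(x_1)=ax_1+bx_2,\qquad \sigma(x_2)=cx_1+dx_2,\qquad
a,b,c,d\in M_2(k).$$
The $4\times4$ matrix $M=\mat abcd$ is invertible because $WV=VW$. We
also write $M=(a,b,c,d)$. Let $s=\sum E_{ij}y_iy_j$, so that
$E\in GL_2(k)$.

Let $\widetilde T$ be the algebra defined by the mixing relations
alone. These have no overlaps, so
$\widetilde T=k\langle V\rangle\otimes k\langle W\rangle$ as a
bigraded vector space. Since $WV=VW$, each bihomogeneous component is
the tensor product of its factors $V$ and $W$ in any chosen order.

\begin{lemma}\label{equations}
An invertible $M$ and tensors $r,s$ of rank two define a trimmed
algebra if and only if $Wr=rW$ and $sV=Vs$ in $\widetilde T$. In that
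case the matrices
$$\begin{array}{llll}
\mathrm{(S11)}&a^tEa+c^tEb,\qquad&\mathrm{(S12)}&b^tEa+d^tEb,\\
\mathrm{(S21)}&a^tEc+c^tEd,&\mathrm{(S22)}&b^tEc+d^tEd
\end{array}$$
lie in $kE$. If $x_1,x_2$ is standard, then for a quantum plane $A$
\begin{equation}\tag{R1}
ca=qac,\qquad db=qbd,\qquad [d,a]=qbc-q^{-1}cb,
\end{equation}
and for the Jordan plane $A$
\begin{equation}\tag{R2}
[d,b]=b^2,\qquad [d,a]+[c,b]=ab+ba,\qquad [c,a]=a^2-ad-ab+cb.
\end{equation}
\end{lemma}

\begin{proof}
If $T$ is trimmed, the kernel of $\widetilde T\to T$ in bidegree
$(2,1)$ has dimension two, so it equals both $Wr$ and $rW$. Likewise
$sV=Vs$. Conversely, these equalities show that $r$ and $s$ generate
the ideal $(r)\otimes k\langle W\rangle+k\langle V\rangle\otimes(s)$.
The matrix (S$ij$) is the coefficient of $x_j$ in
$sx_i\in V\otimes W\otimes W$. Equations (R1) and (R2) say that
$\sigma(r)$, expanded in $M_2(k\langle V\rangle)$, lies in $M_2(k)r$.
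\end{proof}

We use the following \emph{moves} to normalize $M$.
\begin{itemize}
\item A change of basis in $W$ conjugates the four blocks.
\item Rescaling $x_2$ replaces $(b,c)$ by $(\lambda^{-1}b,\lambda c)$.
\item Exchanging $x_1$ and $x_2$ replaces $M$ by $(d,c,b,a)$ and $q$
by $q^{-1}$.
\item If $q=1$ and $b=0$, then replacing $x_2$ by $x_2+\lambda x_1$
adds $\lambda(a-d)$ to $c$.
\end{itemize}
The equations are homogeneous in $M$, and each family in the list is
closed under scaling $M$. So we always give $M$ up to a nonzero
scalar factor.

\begin{lemma}\label{prime}
Suppose that $\sigma(f)=f'K$ with $f,f'\in A_n$ and $K\in GL_2(k)$.
Then $\sigma(f')=f''(EK^{-1}E^{-1})^t$ for some $f''\in A_n$.
\end{lemma}

\begin{proof}
In $T$ we have $0=sf=\sum_{i,j}(\sigma(f')^tEK)_{ij}\,y_iy_j$. As
$T=A\otimes C$, this forces $\sigma(f')^tEK=f''E$.
\end{proof}

\section{Four types of trimmed algebras}\label{sec3}

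In this section the characteristic is arbitrary.

\begin{definition}
A line $\ell=kx\subset V$ is \emph{movable} if $W\ell=\ell'W$ in $T$
for some line $\ell'=kx'\subset V$. Equivalently, $\sigma(x)=x'K$ for
a constant matrix $K$, which is then invertible. The line is
\emph{stable} if also $\ell'=\ell$, and \emph{normal} if
$\ell'=\ell=\ell^+$. The same terms apply to lines in $W$, with $A$
and $C$ exchanged.
\end{definition}

For a row vector $w$, the line spanned by $wY$ is stable exactly when
$w$ is a common left eigenvector of $a,b,c,d$. Thus $W$ has a stable
line if and only if the blocks can be made simultaneously triangular.

We recognize Ore extensions in the usual way: if $zR+R=Rz+R$ and the
powers of $z$ are left independent over a subalgebra $R$, then
$\bigoplus Rz^i$ is an Ore extension of $R$.

\begin{lemma}\label{ore}
Let $T$ be the trimmed extension of $B$. If $W$ has a normal line,
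then $B$ is obtained from $A$ by two Ore extensions.
\end{lemma}

\begin{proof}
Choose a standard basis of $W$ with $y_1$ on the normal line. In $B$
we have $y_1V+A_2=Vy_1+A_2$, so $R=\bigoplus Ay_1^i$ is an Ore
extension of $A$. Conditions (i) and (ii) give
$y_2R_1+R_2=R_1y_2+R_2$. Hence $B=\bigoplus Ry_2^j$ is an Ore
extension of $R$.
\end{proof}

\begin{proposition}\label{types}
After possibly exchanging $A$ and $C$, a trimmed algebra is of one of
the following types.
\begin{enumerate}
\item[(I)] $V$ has a normal line.
\item[(II)] $r=u^2-v^2$, where $ku$ and $kv$ are stable.
\item[(III)] Neither $V$ nor $W$ has a stable line, and in suitable
bases $y_jx_i\in k^\times x_{3-i}y_{3-j}$ for all $i,j$. Moreover $r$
lies in $kx_1x_2+kx_2x_1$ or in $kx_1^2+kx_2^2$, and similarly for $s$.
\item[(IV)] Neither $V$ nor $W$ has a movable line.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\ell\subset V$ be movable. Then $\ell'$ is movable by Lemma
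\ref{prime}, and it determines $\ell$. In $\widetilde T$ we have
$$rW=Wr\subset W\ell V+WV\ell^+=\ell'WV+VW\ell^+ .$$
Apply to the first tensor factor a functional on $V$ with kernel
$\ell'$. This gives $(\ell')^+W\subset W\ell^+$, and equality holds
by dimension. So $\ell^+$ is movable, and it is stable if $\ell$ is.

Suppose that $V$ has a stable line. The stable lines are the common
eigenlines of the entries of $\sigma$, so there are one or two of
them, or else all lines are stable. Hence either $+$ fixes one of
them, which is (I), or it exchanges two of them, $ku$ and $kv$. In
the latter case $r\in ku^2+kv^2$, which is (II) after rescaling.

It remains to treat the case in which neither space has a stable line
and $V$ has a movable line. Then $V$ has at least two. Suppose that
$u$, $v$ and $u+v$ spanned three, with matrices $K_1,K_2,K_3$. Since
$u',v'$ are independent, $K_1,K_2\in kK_3$. Then $\sigma(x)=m(x)K_3$
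for a linear map $m$, and an eigenvector of $m$ would span a stable
line. So there are exactly two movable lines $kx_1,kx_2$, exchanged
by $'$, and $a=d=0$. If $w$ is a left eigenvector of $bc^{-1}$, then
$(wY)V=V(wcY)$. Thus $W$ has a movable line, and by the same argument
exactly two, $ky_1$ and $ky_2$. Now
$y_jx_i\in x_{3-i}W\cap Vy_{3-j}$. Finally, $+$ fixes or exchanges
$kx_1$ and $kx_2$, which gives the two forms of $r$; the same holds
for $s$.
\end{proof}

We turn to type (IV). For $\xi\in V^*$ let
$\sigma(x)(\xi)\in M_2(k)$ be the value of $\sigma(x)$ at $\xi$. The
absence of movable lines in $V$ means that
\begin{equation}\tag{E3.3.1}\label{nonzero}
\sigma(x)(\xi)\ne0\qquad\text{whenever } x\neq0 \text{ and }\xi\neq0.
\end{equation}
In particular, the four blocks are nonzero. They span a space of
dimension at least three, since every two-dimensional subspace of
$V\otimes V^*$ contains a tensor of rank one. They are not
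simultaneously triangular, since $W$ has no stable line.

Let $T$ be of type (IV) with $A$ a quantum plane. Call $M$
\emph{split} if $a,c$ are both singular or $b,d$ are both singular.
By a move we may then assume the former. The kernels of $a$ and $c$
are distinct because $M$ is invertible, and each is preserved by both
matrices because $ca=qac$. So we can normalize $a=e_{11}$ and
$c=e_{22}$, where the $e_{ij}$ are matrix units. The last equation of
(R1) now reads
\begin{equation}\tag{E3.3.2}\label{split}
d_{12}=-qb_{12},\qquad d_{21}=-q^{-1}b_{21},\qquad (q^2-1)b_{22}=0.
\end{equation}
Here $b_{12}b_{21}\ne0$, as the blocks are not simultaneously
triangular.

\begin{lemma}\label{order}
Let $T$ be of type \textup{(IV)}. After possibly exchanging $A$ and
$C$, either $A$ is commutative, or
$A\cong k\langle u,v\rangle/(u^2-v^2)$, or $q$ is a primitive cube
root of unity and $M$ is split.
\end{lemma}

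\begin{proof}
Suppose that $A$ is neither of the first two algebras.

If $A$ is the Jordan plane, then $\chr k\ne2$. From $[d,b]=b^2$ we
get $\tr b^2=\tr b^3=0$, so $b$ is nilpotent. Take $b=e_{12}$. Then
$d$ commutes with $b$ and is upper triangular. The trace of the
second equation of (R2) gives $a_{21}=0$, and its $(1,1)$ entry then
gives $c_{21}=0$. All blocks are upper triangular, a contradiction.

So $A$ is a quantum plane with $q^2\neq1$. If $M$ is split, then
$b_{22}=0$, and the $(2,2)$ entry of $db=qbd$ is
$q^{-1}b_{12}b_{21}=q^2b_{12}b_{21}$. Hence $q^3=1$.

Suppose that $M$ is not split. In each of the pairs $a,c$ and $b,d$
one matrix is invertible. The other is then conjugate to $q$ times
itself, hence nilpotent. The trace of the last equation of (R1) gives
$\tr bc=0$. If $c$ were nilpotent, say $c=e_{12}$, then $b_{21}=0$,
and $ca=qac$ would give $a_{21}=0$ and $a_{22}=qa_{11}\neq a_{11}$.
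The $(2,1)$ entry of the last equation would give $d_{21}=0$, making
all blocks triangular. So $c$ is invertible, and by symmetry so is
$b$, while $a$ and $d$ are nilpotent.

Since $c$ preserves $\ker a$ and $b$ preserves $\ker d$, these
kernels differ. So we may take $a=\lambda e_{12}$ and $d=\mu e_{21}$,
with $b$ lower and $c$ upper triangular. The second row of (S12) is
$(0,\lambda b_{22}E_{21})$. It is a multiple of $(E_{21},E_{22})$, so
$E_{21}=0$. Symmetrically $E_{12}=0$. Thus
$C\cong k\langle u,v\rangle/(u^2-v^2)$.
\end{proof}

The three planes in Lemma \ref{order} are twists \cite{Zh1} of the
commutative ring $S=k[V]$. That is, $A=S$ with the product
$$f*g=f\,\theta^{\deg f}(g),$$
where $\theta\in GL(V)$ is respectively the identity, the exchange of
$u$ and $v$, and $\diag(q,1)$. So $\theta^n=1$ with $n=1,2,3$
respectively. The next result is the key step. In its proof,
juxtaposition of forms means their product in $S$.

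\begin{proposition}\label{pencil}
Suppose that $V$ has no movable line and that $A=(S,*)$ with
$\theta^n=1$, where $1\le n\leq3$. Then $n\ne1$, and there is a
subspace $\Lambda\subset A_n$, spanned by two coprime forms, such
that $y\Lambda=\Lambda y$ for every $y\in W$.
\end{proposition}

\begin{proof}
View $\sigma(f)$ as a matrix over $S$, so that
$\sigma(f*g)=\sigma(f)\,\theta^{\deg f}(\sigma(g))$. For a form
$f\neq0$ we have $\det\sigma(f)\ne0$. Otherwise a nonzero row $w$ of
forms of degree divisible by $n$ would satisfy $(wY)f=0$, although
$T$ is a free right module over the domain $A$. Put
$$\Lambda=\{f\in S_n:\sigma(f)\text{ is a scalar matrix}\},\qquad
N=\sigma(x_1)\adj\sigma(x_2)\in M_2(S_2).$$

\emph{Step 1: $N(\xi)$ is not scalar for any $\xi\neq0$.}
The matrices $m_i=\sigma(x_i)(\xi)$ are linearly independent by
\eqref{nonzero}. This settles the case in which $m_2$ is invertible.
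They have no common kernel because $M$ is invertible. So if $m_2$ has
rank one, then $m_1\adj m_2$ has rank one as well.

\emph{Step 2: $\dim\Lambda\ge2$.}
For $0\ne g\in S_{n-1}$ we have $x_ig=x_i*\theta^{-1}(g)$, and
therefore
\begin{equation}\tag{E3.5.1}\label{ratio}
\sigma(x_1g)\sigma(x_2g)^{-1}=\sigma(x_1)\sigma(x_2)^{-1}
=N/\det\sigma(x_2).
\end{equation}
The matrices $\sigma(f)$ with $f\in S_n$ commute with each other,
since $\theta^n=1$. Hence they commute with $N$. So
$\sigma(f)\equiv h_fN$ modulo scalar matrices, for a unique rational
function $h_f$. By Step 1 the quadrics $N_{12}$, $N_{21}$,
$N_{11}-N_{22}$ have no common factor, so $h_f\in S_{n-2}$. Thus
$\Lambda$ is the kernel of a linear map $S_n\to S_{n-2}$, and
$\dim\Lambda\geq(n+1)-(n-1)=2$.

\emph{Step 3: $n\ne1$ and $\dim\Lambda=2$.}
By \eqref{ratio}, $\Lambda$ contains no subspace $Vg$ with
$0\ne g\in S_{n-1}$. The inclusion $Vg\subset\Lambda$ amounts to
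$2\operatorname{codim}\Lambda$ linear conditions on $g$, so
$2\operatorname{codim}\Lambda\ge n$. Together with Step 2 and
$n\le3$, this proves the claim.

\emph{Step 4: conclusion.}
Write $\sigma(f)=f'\cdot1$ for $f\in\Lambda$. By Lemma \ref{prime},
the injective linear map $f\mapsto f'$ sends $\Lambda$ to itself.
Hence $y\Lambda=\Lambda y$ for all $y\in W$.

Suppose that $\Lambda$ has a common factor. By Step 3 this requires
$n=3$ and $\Lambda=g\Lambda_0$, where $g$ is linear and $\Lambda_0$
is spanned by coprime quadrics. Put $x=\theta^{-2}(g)$ and
$G=\theta^2(\sigma(x))$. For $v\in\Lambda_0$ we have $gv=v*x$, so
$$\sigma(v)=\frac{(gv)'}{g}\cdot gG^{-1}.$$
The first factor runs through $\Lambda_0$. So the entries of
$gG^{-1}$, which have degree zero, are polynomials, hence constants.
Then $\sigma(x)$ is $x$ times a constant matrix and $kx$ is movable,
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
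In type (I), $T$ itself is an iterated Ore extension, by Lemma
\ref{ore} with $A$ and $C$ exchanged.

Suppose that $A=(S,*)$ with $\theta^n=1$, and that $f_1,f_2\in S_n$
are coprime. Then $A$ is free of finite rank on both sides over the
commutative polynomial ring $k[f_1,f_2]$. Indeed this holds for $S$,
and the $f_i$ act on $A$ from the left by ordinary multiplication.
They do so from the right after the identification
$g\mapsto\theta^{-\deg g}(g)$. This remark applies to the elements
$uv,vu$ of $k\langle u,v\rangle/(u^2-v^2)$, which are the forms
$u^2,v^2$.

We now choose subalgebras $A'\subset A$ and $C'\subset C$, and put
$T'=A'C'$.

In type (II), take $A'=k[uv,vu]$ and $C'=C$. Both generators $f$ of
$A'$ satisfy $Wf=fW$, so $T'$ is obtained from $C$ by two Ore
extensions.

In type (III), let $A'$ be generated by $x_1^2,x_2^2$ if
$r\in kx_1x_2+kx_2x_1$, and by $x_1x_2,x_2x_1$ otherwise. Define $C'$
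in the same way. Moving $y_iy_j$ past $x_lx_m$ changes every index
twice. So the four generators commute up to nonzero scalars, and $T'$
is a skew polynomial ring.

In type (IV), use Lemma \ref{order} and Proposition \ref{pencil}, and
take $A'=k[\Lambda]$ and $C'=C$. Adjoining a standard basis of $W$ to
$A'$ gives two Ore extensions.

In each case $A'C=CA'$. Also $A=A'\otimes U$ and $C=C'\otimes U'$ for
finite dimensional graded subspaces $U$ and $U'$. So
$T=CA'U=A'CU=T'U'U$, and comparing Hilbert series gives
$T=T'\otimes U'\otimes U$. The other side is symmetric.
\end{proof}

\section{A classification of $\{M,r,s\}$}\label{sec4}

In this section $\chr k\neq2$. Put
$$X=\mat0110,\qquad Z=\mat100{-1},\qquad J=ZX=\mat01{-1}0 .$$
When $C$ is a quantum plane we write $s=y_2y_1-py_1y_2$. Table
\ref{table} gives the families of \cite{ZZ2} in block form, read off
from the matrices $\Sigma$ printed there. In each family $M$ may be
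multiplied by a nonzero scalar, and the parameters must make $M$
invertible. We omit $\mathbb I$, $\mathbb J$ and $\mathbb U$, which
have $p=-1$ and will not be needed.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
$$\begin{array}{c|c|c|l}
&q&p&(a,\ b,\ c,\ d)\\ \hline
\mathbb A&1&\text{Jordan}&(1,\ 0,\ \mat010{-1},\ \mat10{-2}1)\\
\mathbb B&p&p^2=-1&(0,\ J,\ X,\ 0)\\
\mathbb C&p&p^2+p+1=0&(\mat{-1}1{-p}p,\ \mat{p^2}{-p}{-2p^2}{-p},\
 \mat{-p}1{-p}1,\ \mat1{-p}{p^2}{-1})\\
\mathbb D&-1&\text{any}&(-pZ,\ 0,\ X,\ \diag(-p^2,1))\\
\mathbb E&-1&p^2=-1&(J,\ X,\ X,\ -J)\\
\mathbb F&-1&p^2=-1&(\mat{-1}1{-p}p,\ \mat{-p}{-1}p1,\
 \mat{-p}1{-p}1,\ \mat11{-p}{-p})\\
\mathbb G&1&\text{any}&(p,\ 0,\ \mat p1f{-1},\ \diag(p^2,1)),
 \quad f\ne0\\
\mathbb H&\text{Jordan}&-1&(X,\ 0,\ fX,\ X)\\
\mathbb K&\text{any}&-1&(1,\ 0,\ 0,\ \mat01f0)\\
\mathbb L&\text{any}&-1&(fX,\ 0,\ 0,\ X)\\
\mathbb M&-1&-1&(X,\ Z,\ fZ,\ -X)\\
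\mathbb N&-1&-1&(0,\ fX-g,\ fX+g,\ 0)\\
\mathbb O&-1&-1&(Z,\ fX,\ X,\ -Z)\\
\mathbb P&-1&-1&(X,\ fJ,\ J,\ X)\\
\mathbb Q&-1&-1&(J,\ 0,\ X+Z,\ 1)\\
\mathbb R&-1&-1&(\mat1100,\ \mat1010,\ \mat010{-1},\ \mat00{-1}1)\\
\mathbb S&-1&-1&(X-1,\ X+1,\ X+1,\ X-1)\\
\mathbb T&-1&-1&(X-Z,\ X+Z,\ X+Z,\ X-Z)\\
\mathbb V&1&-1&(J,\ \mat1010,\ 0,\ 1)\\
\mathbb W&1&-1&(X,\ f,\ 1,\ -X)\\
\mathbb X&1&-1&(X,\ 0,\ X,\ X)\\
\mathbb Y&1&-1&(1,\ 0,\ X+f,\ -1)\\
\mathbb Z&-1&1&(Z,\ \mat01f0,\ \mat01f0,\ Z),\quad f\neq0
\end{array}$$
\caption{The families of Zhang and Zhang.}\label{table}
\end{table}

We assume throughout that \emph{$W$ has no normal line}. In Case one
$V$ has a normal line. In the other cases it has none, so the
hypothesis is symmetric and we may exchange $A$ and $C$.

A matrix $g\in GL_2(k)$ with $g^tEg\in kE$ is an automorphism of $C$.
Comparing the symmetric and skew parts of $E$ in a standard basis
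gives the familiar possibilities. If $p\ne\pm1$, then $g$ is
diagonal. If $p=-1$, it is diagonal or antidiagonal. For the Jordan
plane, $g\in k+ke_{21}$.

\subsection{Case one: type (I)}
Choose standard bases with $kx_1$ normal, so that $b=0$. By (S11) and
(S22), $a$ and $d$ are automorphisms of $C$. Equations (R1) and (R2)
become
$$ad=da,\qquad ca=qac\ \ (A\text{ quantum}),\qquad
[c,a]=a(a-d)\ \ (A\text{ Jordan}).$$
The remaining condition (S21) is linear in $c$.

\medskip\noindent{\bf Subcase 4.1.1:} $p=1$.
Every line of $W$ is fixed by $+$, so $a,c,d$ have no common
eigenvector. As $E$ is skew, (S21) gives $\det((a-d)\eta,c\eta)=0$
for all columns $\eta$. If $a-d$ had rank two, then $c\in k(a-d)$ and
the blocks would commute. If it had rank one, its image would contain
that of $c$ and be a common eigenline. So $a=d$, and $c$ does not
commute with $a$. Hence $A$ is quantum and $q\ne1$. The kernel of $c$
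is $a$-invariant, so $c$ is invertible and $q=-1$. Two anticommuting
invertible matrices are simultaneously conjugate to multiples of $Z$
and $X$. We obtain $\mathbb D$ with $p=1$.

\medskip\noindent{\bf Subcase 4.1.2:} $C$ is the Jordan plane.
Here $E=\mat{-1}{-1}10$, and $c_{12}\ne0$ since $ky_1$ is not normal.
The $(2,2)$ entry of (S21) gives $a_{22}=d_{22}$, so we may take
$a=1+\lambda e_{21}$ and $d=1+\mu e_{21}$. The first row of the
equation for $ca$ gives $\lambda=0$, and also $q=1$ if $A$ is
quantum. Now (S21) is
$$\begin{pmatrix}-(2+\mu)c_{11}&-c_{12}-\tr c\\
\tr c-(1+\mu)c_{12}&0\end{pmatrix}.$$
It lies in $kE$ only if $\mu=-2$ and $\tr c=-c_{12}$. Then
$d\neq a=1$, so $A$ is not the Jordan plane. Rescale $x_2$ to get
$c_{12}=1$, replace $y_2$ by $y_2+c_{11}y_1$ to get $c_{11}=0$, and
remove $c_{21}$ with a multiple of $a-d$. This is $\mathbb A$.

\medskip\noindent{\bf Subcase 4.1.3:} $p\ne1$, $a=\diag(a_1,a_2)$ and
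$d=\diag(d_1,d_2)$. Neither $ky_1$ nor $ky_2$ is normal, so
$c_{12}c_{21}\ne0$. Then (S21) says that
$$d_1=pa_1,\qquad a_2=pd_2,\qquad (a_2-d_2)c_{11}=(a_1-d_1)c_{22}.$$
So $a-d$ is invertible, and the diagonal part of $c$ is a multiple of
it. As $[c,a]$ has zero diagonal, $A$ is quantum. From $ca=qac$ we
get $a_1=qa_2$ and $q=\pm1$. The diagonal part of $c$ vanishes if
$q=-1$, and can be changed to any multiple of $a-d$ if $q=1$. We
reach
$$M=(\diag(qp,p),\ 0,\ X,\ \diag(qp^2,1)).$$
For $q=-1$ this is $\mathbb D$. For $q=1$ and $p=-1$ it is
$\mathbb Y$ with $f=0$, after a move. For $q=1$ and any other $p$,
adding $(a-d)/(1-p)$ to $c$ gives $\mathbb G$ with $f=1$.

\medskip\noindent{\bf Subcase 4.1.4:} $p=-1$, and $a$ or $d$ is
antidiagonal. Rescale $y_2$ to make that matrix a multiple of $X$.
The other commutes with it, so it is a multiple of $1$ or $X$. Write
$c=c_0+Zc_1$ with $c_i\in k+kX$, and let a bar denote the
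substitution $X\mapsto-X$. Since $E=X$, the matrix (S21) equals
$X\big((a+d)c_0+Z(\bar ac_1-\bar c_1d)\big)$. So the condition is
$$(a+d)c_0\in k,\qquad \bar ac_1=\bar c_1d .$$
The first part forces $c_0\in k(a-d)$ unless $d=\pm a$.

If $A$ is the Jordan plane, then $[c,a]\in kZ+kJ$ and
$a(a-d)\in k+kX$, so both vanish. Thus $a=d=X$ and $c\in kX$, which
is $\mathbb H$.

Let $A$ be quantum. If a move makes $c=0$, we obtain $\mathbb K$ or
$\mathbb L$. Assume that no move does. From $ca=qac$ we get $q=1$ if
$a$ is scalar. If $a\in kX$, we get either $q=1$ and $c_1=0$, or
$q=-1$ and $c_0=0$. When $(a,d)=(X,\lambda X)$, the displayed
conditions force $\lambda=\pm1$. When $(a,d)$ is $(1,\lambda X)$ or
$(\lambda X,1)$, they force $\lambda^2=-1$ and
$0\neq c_1\in k(1+\lambda X)$; rescaling $y_2$ then turns $\lambda X$
into $J$. This leaves six possibilities for $(q,a,d)$. In each, $c$
is unique up to moves, and a solution is shown below.
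$$\begin{array}{c|cccccc}
q&1&1&-1&-1&1&-1\\
(a,d)&(X,X)&(X,-X)&(X,X)&(X,-X)&(1,J)&(J,1)\\
c&X&1&J&Z&\mat1010&X+Z\\ \hline
&\mathbb X&\mathbb W_{f=0}&\mathbb P_{f=0}&\mathbb M_{f=0}&
\mathbb V&\mathbb Q
\end{array}$$
For $\mathbb M$ and $\mathbb V$ one exchanges $x_1$ and $x_2$.

\subsection{Case two: type (II)}
Write $\sigma(u)=\phi u$ and $\sigma(v)=\psi v$. Then $\phi$ and
$\psi$ are automorphisms of $C$ with $\phi^2=\psi^2$. In the basis
$x_1=u+v$, $x_2=u-v$ we have $q=-1$ and, up to a common factor,
$$a=d=\phi+\psi,\qquad b=c=\phi-\psi,\qquad ab=-ba .$$
Since $W$ has no normal line, $C$ is a quantum plane with $p=\pm1$.

If $p=1$, then $a$ and $b$ have no common eigenvector. Each preserves
the kernel of the other, so both are invertible. Conjugating $a$ to a
multiple of $Z$ makes $b$ antidiagonal, and rescaling $y_2$ gives
$\mathbb Z$.

If $p=-1$, then one of $\phi,\psi$ is antidiagonal, and we may assume
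that $\phi=X$. If $\psi$ is diagonal, it is $\pm1$ or $\pm Z$.
Changing the sign of $y_2$ if necessary gives $\mathbb S$ or
$\mathbb T$. Otherwise $\psi=\mat0{\lambda}{1/\lambda}0$, and
$\lambda\neq1$ because $V$ has no normal line. If $\lambda=-1$ we
have $\mathbb N$ with $g=0$. If not, $a$ and $b$ are invertible and
antidiagonal. Normalizing $a=X$ makes $b$ a multiple of $J$, and
rescaling $x_2$ gives $\mathbb P$.

\subsection{Case three: type (III)}
Here $a=d=0$, and $b,c$ are invertible and antidiagonal. Rescale
$x_2$ and $y_2$ so that $c=b^t$. The two blocks are not proportional,
as there is no stable line. So $b_{12}^2\neq b_{21}^2$, and we may
write
$$b=X+\lambda J,\qquad c=X-\lambda J,\qquad\lambda\ne0 .$$
If $r=x_2x_1-qx_1x_2$, then (R1) gives $b_{12}^2=q^2b_{21}^2$ and
$b_{21}^2=q^2b_{12}^2$. Hence $q^2=\lambda^2=-1$. If
$r=x_1^2+\rho x_2^2$, then $\sigma(r)$ is a nonzero multiple of
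$x_2^2+\rho x_1^2$, so $\rho=\pm1$. Conditions (S11) and (S22) give
the same two alternatives for $s$.

Suppose that both $r$ and $s$ are of the first kind. Exchanging $x_1$
and $x_2$ if necessary, we have $q=p$. Since $bc=-cb$, rescaling
turns $c$ into $X$ and $b$ into $J$. This is $\mathbb B$.

Otherwise we may assume that $r=x_1^2\pm x_2^2$. Let $i^2=-1$.
Multiplying $x_2$ and $y_2$ by $i$ changes this sign and replaces
$\lambda$ by $\lambda^{-1}$, so we may take $r=x_1^2-x_2^2$. In the
basis $x_1\pm x_2$, suitably rescaled, $q=-1$ and
$$M=(X,\ -\lambda^2J,\ J,\ -X).$$
If $s=y_2y_1-py_1y_2$, then $p^2=\lambda^2=-1$, and multiplying $y_2$
by $i$ gives $\mathbb E$. If $s=y_1^2-y_2^2$, pass to the basis
$y_1\pm y_2$. Then $p=-1$, and after rescaling $X,J$ become multiples
of $Z,X$. This is $\mathbb O$. If $s=y_1^2+y_2^2$, pass to the basis
$y_1\pm iy_2$. Then $p=-1$, and after rescaling $X,J$ become
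multiples of $X,Z$. This is $\mathbb M$.

\subsection{Case four: type (IV)}
By Lemma \ref{order} and Proposition \ref{pencil}, we may assume that
$q=-1$, or that $q$ is a primitive cube root of unity and $M$ is
split.

In fact $M$ is also split when $q=-1$. If not, each of the
anticommuting pairs $a,c$ and $b,d$ of nonzero matrices contains an
invertible one, so all four blocks lie in $\mathfrak{sl}_2$. By (R1),
$[a,d]=[b,c]$. If this matrix is nonzero, all blocks are orthogonal
to it for the trace form. If it is zero, then $d\in ka$ and
$c\in kb$. Either way the blocks span at most two dimensions, a
contradiction.

So $a=e_{11}$, $c=e_{22}$, and \eqref{split} holds. Let $w=(w_1,w_2)$
be the second row of $E$. The rows of (S11) are $(E_{11},0)$ and
$wb$. Those of (S21) are $(0,E_{12})$ and $wd$. Both matrices lie in
$kE$, which leaves two possibilities.

\medskip\noindent{\bf Subcase 4.4.1:} $E=\mat10{w_1}{w_2}$, $wb=w$
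and $wd=0$. Then (S22) is
$$\begin{pmatrix}d_{11}^2&d_{11}d_{12}+b_{21}w_2\\
d_{11}d_{12}&d_{12}^2+b_{22}w_2\end{pmatrix}.$$
Hence $d_{11}d_{12}=-b_{21}w_2\neq0$ and $d_{12}=w_1d_{11}$. Rescale
$y_2$ so that $w=(-1,1/e)$ for some $e\in k^\times$. Then
$b_{21}=ed_{11}^2$, while $wd=0$ and \eqref{split} give
$b_{21}=-qed_{11}$. So $d_{11}=-q$, and the linear conditions
determine the rest:
$$b=\begin{pmatrix}1+q^2&-1\\q^2e&1-e\end{pmatrix},\qquad
d=-q\begin{pmatrix}1&-1\\e&-e\end{pmatrix},\qquad
s=y_1^2-y_2y_1+e^{-1}y_2^2 .$$
If $q\neq-1$, then $b_{22}=0$ gives $e=1$. If $q=-1$, the $(1,1)$
entry of $db+bd=0$ gives $e=2$.

\medskip\noindent{\bf Subcase 4.4.2:} $E=\mat01{w_1}{w_2}$, $wb=0$
and $wd=w$. As $b$ is singular and $b_{12}b_{21}\ne0$, we have
$b_{22}\neq0$, so $q=-1$. Now (S12) is
$$\begin{pmatrix}b_{21}(w_1+d_{11})&d_{11}b_{22}\\
b_{22}w_1+d_{12}b_{21}&d_{12}b_{22}\end{pmatrix}.$$
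Hence $d_{11}=-w_1$ and $0\neq d_{12}=-w_1w_2$. Rescale $y_2$ so that
$w=(\lambda,-\lambda)$. The rows of $b$ are then equal, and the
$(1,1)$ entry of $db+bd$ is $2b_{21}(\lambda^2-\lambda)$. So
$\lambda=1$, and the linear conditions give
$$b=\begin{pmatrix}-2&1\\-2&1\end{pmatrix},\qquad
d=\begin{pmatrix}-1&1\\-2&2\end{pmatrix},\qquad
s=y_1y_2+y_2y_1-y_2^2 .$$

To identify the three solutions, replace $x_2$ by $-x_2$ and pass to
the basis $z_1,z_2$ of $W$ defined as follows.
$$\begin{array}{l|l|l|c}
\text{solution}&y_1&y_2&\text{family}\\ \hline
e=1,\text{ with }p=q&z_1-z_2&p(z_2-pz_1)&\mathbb C\\
e=2,\text{ with }p^2=-1&z_1-z_2&(p-1)(z_2-pz_1)&\mathbb F\\
\text{Subcase 4.4.2, with }p=-1&z_1+z_2&2z_2&\mathbb R
\end{array}$$
Substitution turns $s$ into a multiple of $z_2z_1-pz_1z_2$. It turns
$M$ into the entry of Table \ref{table}, divided by $p-1$ in the
first two rows.

By Proposition \ref{types} the four cases are exhaustive, so we have
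proved the following.

\begin{proposition}\label{list}
Let $\chr k\ne2$. A trimmed algebra in which $W$ has no normal line
is isomorphic to a member of a family in Table \ref{table}.
\end{proposition}

\section{Properties of double extensions}\label{sec5}

The characteristic is again arbitrary.

\begin{lemma}\label{transfer}
Let $T$ be regular of dimension four, and free of finite rank on both
sides over a graded subalgebra $T'$ that is obtained from $k$ by four
Ore extensions. Then $T$ is strongly noetherian, Auslander regular
and Cohen-Macaulay.
\end{lemma}

\begin{proof}
Let $K$ be commutative noetherian. Then $T'\otimes K$ is an iterated
Ore extension of $K$, hence noetherian. So is $T\otimes K$, which is
finite over it on both sides.

Let $H=\Hom_{T'}(T,T')$, a graded left $T$-module that is bounded
below. Since $T$ is free over $T'$, we have
$\Ext^i_T(N,H)=\Ext^i_{T'}(N,T')$ for every left $T$-module $N$.
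Since $T$ is regular, the dual of the minimal resolution of $k$
resolves $k$ on the right. So, up to shifts,
$$\Tor^T_{4-i}(k,H)\cong\Ext^i_T(k,H)\cong\Ext^i_{T'}(k,T').$$
The last space is $k$ for $i=4$ and zero otherwise. Therefore $H$ is
free of rank one.

Thus, for finitely generated graded $N\ne0$, the modules
$\Ext^i_T(N,T)$ and $\Ext^i_{T'}(N,T')$ have the same Hilbert series
up to a shift. Hilbert series determine Gelfand-Kirillov dimension,
so Lemma \ref{facts}(b) gives
$$j(N)+\GKdim N=4,\qquad \GKdim\Ext^i_T(N,T)\le4-i .$$
The same holds for right modules. Hence a nonzero graded submodule
$L$ of $\Ext^i_T(N,T)$ has $j(L)=4-\GKdim L\ge i$. Lemma
\ref{facts}(c) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both $B$ and $T$ are regular of dimension four by Lemma
\ref{facts}(a).

(a) By Theorem \ref{finite} and Lemma \ref{transfer}, $T=\gr B$ is
strongly noetherian, Auslander regular and Cohen-Macaulay. Apply
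Lemma \ref{facts}(d,e).

(b) By Lemma \ref{trim}(a), the minimal resolution of $k$ is linear
and its ranks are the coefficients of $(1+t)^4$.

(c) If $W$ has a normal line, then $B$ is an Ore extension of a
regular algebra of dimension three, by Lemmas \ref{ore} and
\ref{facts}(b). If not, apply Proposition \ref{list}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{chartwo}]
Let $\chr k=2$ and $\lambda\ne0,1$. Define $T$ by $r=x_1^2+x_2^2$,
$s=y_1^2+y_2^2$ and
$$y_1x_1=x_2y_2,\qquad y_2x_2=x_1y_1,\qquad
y_1x_2=\lambda x_1y_2,\qquad y_2x_1=\lambda x_2y_1 .$$
In $\widetilde T$ we have $y_ir=\lambda ry_i$ and
$sx_i=\lambda x_is$. So $T$ is a trimmed double extension by Lemma
\ref{equations}.

A graded surjection $T\to k[z]$ must send both $x_i$ to some $\xi z$
and both $y_i$ to some $\eta z$, with $(1-\lambda)\xi\eta=0$. So there
are exactly two such maps, up to rescaling $z$. Each algebra in the
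26 families maps onto both of its planes, and at least one of these
is a quantum plane. It therefore has at least $2+1$ such maps, and is
not isomorphic to $T$.

Suppose that $T$ is an Ore extension of $R$ in a variable $z$. Then
$T/R_{\geq1}T=k[z]$, so $\deg z=1$ and $\dim R_2=6$. By the previous
paragraph, $R_1$ is $V+ky$ with $y=y_1+y_2$, or $W+kx$ with
$x=x_1+x_2$. But
$$yx_1=x_2(\lambda y_1+y_2)\notin Vy,\qquad
y_1x=(\lambda x_1+x_2)y_2\notin xW .$$
In either case, counting by bidegree gives
$\dim R_1^2\geq3+3+1=7$, a contradiction.
\end{proof}

\end{document}
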